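\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\acal}{{\mathcal A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{lem}{{\sc Lemma}}[section]
\newtheorem{prop}[lem]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}

\title[Associative products of almost holomorphic sections]
{Associative products of almost holomorphic sections on symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a closed symplectic manifold $(M,\om)$ with a prequantum line bundle $L$ and a
compatible almost complex structure $J$, the spaces $H_N$ of almost holomorphic
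sections of $L^N$ replace the graded pieces of a homogeneous coordinate ring. They
need not be closed under multiplication. We determine when multiplication can be
corrected to an associative product on $\bigoplus H_N$. The least relative error of
such a correction is comparable, with constants depending only on the dimension, to
the $C^0$ distance (truncated at $1$) from $J$ to the integrable complex structures
compatible with $\om$. It vanishes exactly when $J$ is integrable, and it exceeds a
dimensional constant whenever $\om$ is not a K\"ahler form. Below that constant,
every associative product is commutative and has the section ring of a projective
manifold as a Veronese subring.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The subject of this paper is the multiplication of almost holomorphic sections. Let
$(M,\om)$ be a closed connected symplectic manifold of dimension $2m$. Let $L\to M$
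be a hermitian line bundle with a unitary connection whose curvature satisfies
$\frac i2\Theta=\om$, and let $J$ be a compatible almost complex structure. When $J$
is integrable, the spaces $H^0(M,L^N)$ form a graded ring, from which $M$ is
recovered as a projective variety. For general $J$, Boutet de Monvel--Guillemin
\cite{BG} and Guillemin--Uribe \cite{GU} constructed substitutes
$H_N\subset C^\infty(M,L^N)$. Much of the K\"ahler theory survives for these spaces.
They give projective embeddings which are asymptotically isometric \cite{BU,SZ,MM},
and their Toeplitz operators give a star product \cite{Gu}.

The ring structure is missing, since a product of almost holomorphic sections need
not be almost holomorphic \cite[\S2.5]{SZ}. One can project the product back, setting
$$f\circ g=\Pi_{N+N'}(fg),\qquad f\in H_N,\ g\in H_{N'},$$
where $\Pi_N$ is the orthogonal projection onto $H_N$. This changes $fg$ very
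little, and the result is associative up to an error which tends to zero with the
degrees (Proposition \ref{projected}). One is led to ask whether a further small
correction makes the product exactly associative, so that every prequantized
symplectic manifold has a coordinate ring, perhaps a noncommutative one. To our
knowledge this question has not been answered. We answer it here.

We allow any sequence $H=\{H_N\}$ whose reproducing kernels have the Bargmann--Fock
scaling limit and decay off the diagonal. Such a sequence is called a {\it
quantization\/} of $(M,\om,J,L)$; the precise definition, which covers both
constructions above, is in \S\ref{s-kernels}. Throughout, $\|\cdot\|$ is the sup
norm and $\N=\{1,2,\dots\}$. For $\ell\in\N$ put
$H^{(\ell)}=\bigoplus_{N\in\ell\N}H_N$. A {\it product\/} on $H^{(\ell)}$ is a family
of bilinear maps $\times:H_N\times H_{N'}\to H_{N+N'}$. Its {\it deviation\/} is the
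least $\ep$ such that
$$\|f\times g-fg\|\le\ep\,\|f\|\,\|g\|\qquad\mbox{for all homogeneous }f,g .$$
Our main result describes the associative products of small deviation.

\begin{maintheo}\label{main}
There are constants $\ep_m,C_m>0$, depending only on $m$, with the following
property. Suppose that $H^{(\ell)}$ carries an associative product $\times$ of
deviation at most $\ep$, where $0<\ep\le\ep_m$. Then:

\noindent{\rm (a)} The product is commutative.

\noindent{\rm (b)} There is an integrable complex structure $J'$ on $M$, compatible
with $\om$, such that $\sup_M|J'-J|\le C_m\ep$.

\noindent{\rm (c)} For some multiple $\ell'$ of $\ell$, the ring
$(H^{(\ell')},\times)$ is isomorphic to
$\bigoplus_{k\ge1}H^0\big((M,J'),\mathcal L^k\big)$, where $\mathcal L$ is an ample
holomorphic line bundle with $c_1(\mathcal L)=\ell'c_1(L)$.
\end{maintheo}

The estimate in (b) has the right order. Let $\delta(H)$ be the infimum of the
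deviations of all associative products on all the $H^{(\ell)}$. The zero product
shows that $\delta(H)\le1$. Let $\kappa(J)$ be the infimum of $\sup_M|J'-J|$ over
the integrable $J'$ compatible with $\om$, with $\kappa(J)=\infty$ if there are
none. Norms of tensors are taken in the metric $\gamma=\om(\cdot,J\cdot)$.

\begin{maintheo}\label{twosided}
There is a constant $C_m'$, depending only on $m$, such that
$$\frac1{C_m'}\min\{\kappa(J),1\}\ \le\ \delta(H)\ \le\ C_m'\min\{\kappa(J),1\}.$$
If $\om$ is not a K\"ahler form for any complex structure, then
$\delta(H)\ge\ep_m$ for every $J$ and every $H$.
\end{maintheo}

\begin{maintheo}\label{iff}
$\delta(H)=0$ if and only if $J$ is integrable.
\end{maintheo}

Thus on Thurston's non-K\"ahler four-manifold \cite{Th}, the products $\circ$ on
$H^{(\ell)}$ are commutative and their associators tend to zero as $\ell\to\infty$,
yet they stay a fixed distance away from all associative graded products. By
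contrast, Kitaev \cite{Ki} has shown that finite-dimensional approximate
$C^*$-algebras are close to genuine ones, with constants independent of the
dimension.

The closest earlier work known to us is the deformation theory of uniform algebras
due to Rochberg \cite{Ro} and Jarosz \cite{Ja1}. In particular, Jarosz \cite{Ja2}
proved that a small deformation of the ball algebra consists of analytic functions.
There, as in the general theory of Johnson \cite{Jo} and Raeburn--Taylor \cite{RT},
one perturbs a given associative algebra. Here no such algebra is given, and the
complex structure has to be produced. We take from \cite{Ro,Ja1} the idea of
deforming evaluation at a peak point into a character. The averages which we use for
this purpose are means of the kind studied in \cite{KLP}. The kernel asymptotics are
those of Shiffman--Zelditch \cite{SZ}, and of \cite{MM,KMM} for the spaces of
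\cite{GU}.

The paper is arranged as follows. In \S\ref{s-scaling} we collect the consequences
of the kernel asymptotics. In \S\ref{s-characters} we realize an associative product
as the pointwise product on a nearby ring of continuous sections. These sections
have no regularity to begin with. In \S\ref{s-complex} we show, by an induction on
scales, that their quotients are injective charts, and deduce that they define a
complex manifold $V$. In \S\ref{s-compare} we identify $V$ symplectically with $M$,
which completes the proof of Theorem \ref{main}. Theorems \ref{twosided} and
\ref{iff} are proved in \S\ref{s-defect}.

\section{Quantizations and their scaling limits}\label{s-scaling}

Constants denoted by $C$, and those implied by $O(\cdot)$, depend only on $m$. The
symbol $o(1)$ denotes a quantity which tends to zero as $N\to\infty$, uniformly over
points of $M$ and choices of charts, at a rate which may depend on all the data. We
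write $d$ for the distance of $\gamma$ and use the volume form $\om^m/m!$.

\subsection{Normal charts}\label{s-charts}

Let $x\in M$. Choose a unitary identification $T_xM\cong\C^m$ and a unit vector
$\xi\in L_x$. The {\it normal chart of level $N$\/} at $x$ is the map
$z\mapsto\exp_x(z/\sqrt N)$, together with the unit frame $u$ of $L^N$ obtained from
$\xi^N$ by radial parallel transport. For a section $f$ of $L^N$, we write $f^x(z)$
for its coefficient in this frame.

On bounded sets of $z$, the tensors $N\gamma$, $N\om$, $J$ and the connection on
$L^N$ converge in $C^\infty$ to those of the flat model. This is $\C^m$ with
$\om_0=\frac i2\sum dz_j\wedge d\bar z_j$ and with the line bundle whose holomorphic
sections are $F(z)e^{-|z|^2/2}u$, $F$ holomorphic. Consequently, the transition
between two normal charts whose centers are at distance $O(N^{-1/2})$ is close in
$C^\infty$ to an automorphism of the model. Explicitly, let $(z_a,u_a)$ and
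$(z_b,u_b)$ be two such charts, and put $\Omega_a=e^{-|z_a|^2/2}u_a$. Then
\begin{equation}\label{transition}
z_a=A_{ab}(z_b)+o(1),\qquad \Omega_a/\Omega_b=e^{\lambda_{ab}(z_b)}\,(1+o(1))
\end{equation}
in $C^\infty$ on bounded sets. Here $A_{ab}$ is a unitary affine map, and
$\lambda_{ab}$ is a complex affine function with
$2\operatorname{Re}\lambda_{ab}(z)=|z|^2-|A_{ab}(z)|^2$.

\subsection{Reproducing kernels}\label{s-kernels}

The Bergman kernel of the model is
$$\Pi^0(z,z')=\pi^{-m}e^{z\cdot\bar z'-\frac12|z|^2-\frac12|z'|^2}.$$

\begin{defin}
A {\it quantization\/} is a sequence of finite-dimensional spaces
$H_N\subset C^\infty(M,L^N)$ such that the kernels of the orthogonal projections
$\Pi_N$ onto $H_N$ have two properties. First, in normal charts,
\begin{equation}\label{Q1}
N^{-m}\Pi_N^x(z,z')=\Pi^0(z,z')+o(1)\qquad\mbox{on bounded sets.}
\end{equation}
Second, for some constant $A$,
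\begin{equation}\label{Q2}
|\Pi_N(x,y)|\le AN^m\big(1+\sqrt N\,d(x,y)\big)^{-2m-1}.
\end{equation}
\end{defin}

For the spaces of \cite{BG}, these properties follow from Theorem 3.1 and Lemma 5.2
of \cite{SZ}. This includes the spaces $H^0(M,L^N)$ when $J$ is integrable. For the
spaces of \cite{GU}, they follow from \cite{MM} and \cite{KMM} respectively. We use
nothing else about $H$. Integrating \eqref{Q2} over the diagonal gives
\begin{equation}\label{dim}
\dim H_N\le A\operatorname{Vol}(M)\,N^m .
\end{equation}

Given a normal chart, put $z_0=1$. For $0\le j\le m$, let $\tau_j$ be the section of
$L^N$ which equals $z_je^{-|z|^2/2}u$ on $\{|z|\le N^{1/4}\}$ and vanishes
elsewhere. Put
$$t_R=\pi^{-m}\int_{|z|>R}e^{-|z|^2/2}\,dz .$$

\begin{lem}\label{basic}
Fix $R>0$.

\noindent{\rm (a)} For each $f\in H_N$ and each normal chart, there is an entire
function $F$ with $|f^x-Fe^{-|z|^2/2}|\le o(1)\|f\|$ on $\{|z|\le R\}$.

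\noindent{\rm (b)} The sections $\sigma_j=\Pi_N\tau_j$ satisfy
$\|\sigma_j-\tau_j\|=o(1)$.

\noindent{\rm (c)} Let $g$ be a continuous section of $L^N$ with $\|g\|\le1$.
Suppose that $|g^x-Fe^{-|z|^2/2}|\le\eta$ on $\{|z|\le R\}$, with $F$ holomorphic
there. Then $|\Pi_Ng(x)-g(x)|\le 2t_R+C\eta+o(1)$.
\end{lem}

\begin{proof}
By \eqref{Q1}, \eqref{Q2} and dominated convergence, every bounded section $g$
satisfies
\begin{equation}\label{repro}
(\Pi_Ng)^x(z)=\int_{|z'|\le N^{1/4}}\Pi^0(z,z')\,g^x(z')\,dz'+o(1)\|g\|,
\qquad |z|\le R .
\end{equation}
The integral is $e^{-|z|^2/2}$ times an entire function, which proves (a).

Since $\Pi^0$ reproduces $z_je^{-|z|^2/2}$, formula \eqref{repro} gives
$\sigma_j-\tau_j=o(1)$ on every fixed ball. By \eqref{Q2},
$|\sigma_j(y)|\le A'(1+\sqrt N d(x,y))^{-2m-1}$ with $A'$ independent of $N$. This
proves (b).

For (c), take $z=0$ in \eqref{repro}. The region $|z'|>R$ contributes at most $t_R$.
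By the mean value property, the ball contributes $c_RF(0)+O(\eta)$, where
$c_R=\pi^{-m}\int_{|z|\le R}e^{-|z|^2}dz$. Finally, $0\le1-c_R\le t_R$ and
$|F(0)-g^x(0)|\le\eta$.
\end{proof}

The next proposition is not needed for the main theorems. It shows that approximate
associativity is always available.

\begin{prop}\label{projected}
The deviation of the product $\circ$ on $H^{(\ell)}$ tends to zero as
$\ell\to\infty$. Hence so does the supremum of
$\|(f\circ g)\circ h-f\circ(g\circ h)\|$ over homogeneous $f,g,h$ of norm one.
\end{prop}

\begin{proof}
Let $f\in H_N$ and $g\in H_{N'}$ have norm one, and fix $R$. Apply Lemma
\ref{basic}(a) to both at a point $x$ and multiply. In the normal chart of level
$N+N'$, the section $fg$ is then within $o(1)$ of $Fe^{-|z|^2/2}$ on $\{|z|\le R\}$,
with $F$ entire, as $\min\{N,N'\}\to\infty$. Lemma \ref{basic}(c) gives
$\|f\circ g-fg\|\le2t_R+o(1)$, and $R$ is arbitrary. Both triple products are
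therefore close to $fgh$.
\end{proof}

\section{From associative products to rings of sections}\label{s-characters}

In this section and the next two, $\times$ is an associative product on $H^{(\ell)}$
of deviation at most $\ep$. The number $\ep>0$ is assumed smaller than a constant
depending only on $m$.

\begin{prop}\label{realize}
There are linear maps $T:H_N\to C^0(M,L^N)$, $N\in\ell\N$, such that
$$\|Tf-f\|\le C\ep\|f\|,\qquad T(f\times g)=Tf\cdot Tg .$$
\end{prop}

\begin{proof}
Let $\acal$ be the $\ell^1$-direct sum of the normed spaces $H_N$, $N\in\ell\N$. The
product $\times$ extends to a bounded associative product on $\acal$. For a unit
vector $\xi\in L_x$, define $\ev_\xi\in\acal^*$ by $\ev_\xi(f)=f(x)/\xi^N$ for
$f\in H_N$. We shall find a unique character of $\acal$ near $\ev_\xi$.

Let $p_N\in H_N$ be the section $\sigma_0$ of Lemma \ref{basic}(b), for the normal
chart determined by $\xi$. Up to $o(1)$ in norm, $p_N$ is the Gaussian
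$e^{-Nd(x,\cdot)^2/2}$ times the radial frame. Hence, for fixed $f\in H_N$,
$$\|fp_{N'}-\ev_\xi(f)\,p_{N+N'}\|\to0\qquad\mbox{as }N'\to\infty .$$
The averages $\mu_n=\frac1n\sum_{k=1}^np_{k\ell}\in\acal$ therefore satisfy
$\|\mu_n\|\to1$, $\ev_\xi(\mu_n)\to1$, and
\begin{equation}\label{mean}
\limsup_{n\to\infty}\|f\times\mu_n-\ev_\xi(f)\mu_n\|\le\ep\|f\| .
\end{equation}
This holds first for homogeneous $f$, and then for all $f\in\acal$ by summation.

Fix a free ultrafilter on $\N$, along which the following limits are taken. Define
operators $S,P$ on $\acal^*$ by
$$(S\phi)(f)=\lim_n\phi(f\times\mu_n),\qquad
P\phi=\Big(\lim_n\phi(\mu_n)\Big)\ev_\xi .$$
Then $P$ is a projection of rank one and norm at most one, and $\|S-P\|\le\ep$ by
\eqref{mean}. Let $Q$ be the Riesz projection of $S$ for the disc
$\{|\zeta-1|<\frac12\}$. The resolvent of $P$ has norm at most $6$ on the boundary of
this disc. So $Q$ is well defined, $\|Q-P\|\le C\ep$, and $Q$ has rank one. Its range
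is spanned by $\phi_0=Q\ev_\xi$, and $\|\phi_0-\ev_\xi\|\le C\ep$.

For $g\in\acal$, let $(L_g\phi)(f)=\phi(g\times f)$. Associativity says that
$$(SL_g\phi)(f)=\lim_n\phi\big(g\times(f\times\mu_n)\big)
=\lim_n\phi\big((g\times f)\times\mu_n\big)=(L_gS\phi)(f).$$
So $L_g$ commutes with $Q$, and there is a scalar $\chi_\xi(g)$ with
$$\phi_0(g\times f)=\chi_\xi(g)\,\phi_0(f)\qquad\mbox{for all }f\in\acal .$$
The functional $\chi_\xi$ is linear, and it is multiplicative by associativity.
Taking $f=\mu_n$ and using \eqref{mean}, we get $\|\chi_\xi-\ev_\xi\|\le C\ep$.

Let $\chi$ be any character with $\|\chi-\ev_\xi\|\le\frac14$. Then
$S\chi=\lambda\chi$, where $\lambda=\lim\chi(\mu_n)$ satisfies
$|\lambda-1|\le\frac14$. Hence $\chi$ is a multiple of $\phi_0$. Since
$L_g\chi=\chi(g)\chi$, it follows that $\chi=\chi_\xi$.

This uniqueness has two consequences. First, on $H_N$ we have
$\chi_{e^{i\theta}\xi}=e^{-iN\theta}\chi_\xi$, because multiplication by
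$e^{-iN\theta}$ in degree $N$ is an isometric automorphism of $\acal$. Second,
$\chi_\xi$ is weak$^*$ continuous in $\xi$. Indeed, if $\xi_k\to\xi$, every weak$^*$
cluster point of $\chi_{\xi_k}$ is a character within $C\ep$ of $\ev_\xi$. Thus
$Tf(x)=\chi_\xi(f)\,\xi^N$ defines a continuous section with the stated properties.
\end{proof}

Since $T$ is injective, $\times$ is commutative. This is Theorem \ref{main}(a). The
spaces
$$B_N=T(H_N)\subset C^0(M,L^N),\qquad N\in\ell\N,$$
form a ring under pointwise multiplication, and their dimensions obey \eqref{dim}.

\section{The complex structure}\label{s-complex}

Fix $R\ge10$, depending only on $m$, with $t_R\le\frac1{10}$. We replace $\ell$ by a
multiple so large that, at all levels $N\in\ell\N$, each of the finitely many terms
$o(1)$ used in this section and the next is at most $\ep$. By Lemma \ref{basic}(a),
for every $g\in B_N$ and every normal chart there is an entire $F$ with
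\begin{equation}\label{nearhol}
g^x=Fe^{-|z|^2/2}+O(\ep)\|g\|\qquad\mbox{on }\{|z|\le1\}.
\end{equation}
By Lemma \ref{basic}(b), the sections $T\sigma_j\in B_N$ satisfy
\begin{equation}\label{peaks}
\|T\sigma_j-\tau_j\|=O(\ep),\qquad 0\le j\le m .
\end{equation}
For a normal chart of level $N$ at $x$, let $U_x=\{|z|<2R\}$ and put
$$e_x=T\sigma_0,\qquad w_x=(T\sigma_1/e_x,\dots,T\sigma_m/e_x).$$
Then
\begin{equation}\label{wz}
w_x=z+O(\ep),\qquad e_x=(1+O(\ep))\,e^{-|z|^2/2}u\qquad\mbox{on }\{|z|\le4R\}.
\end{equation}
The maps $w_x$ will be our holomorphic charts. So far they are only continuous, and
\eqref{wz} says nothing about pairs of points whose coordinates differ by less than
$\ep$. To separate such points we pass to higher levels, in the manner of
Reifenberg's iteration \cite{Re}.

\subsection{Passing to smaller scales}

For a tuple $s=(s_0,\dots,s_m)\in B_N^{m+1}$, we write $w=(s_1/s_0,\dots,s_m/s_0)$.

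\begin{defin}
The tuple $s$ is {\it $\Lambda$-adapted\/} to a normal chart of level $N$ at $y$ if
$\|s_j\|\le\Lambda$ for all $j$, and
$$|s_0|\ge\Lambda^{-1},\qquad|w-z|\le\tfrac1{10}\qquad\mbox{on }\{|z|\le1\}.$$
\end{defin}

\begin{lem}\label{descent}
For every sufficiently large $\Lambda$ (in terms of $m$), there are an integer
$k_0\ge2$ and a number $\ep_0>0$, depending only on $m$ and $\Lambda$, with the
following property when $\ep\le\ep_0$. Let $s\in B_N^{m+1}$ be $\Lambda$-adapted at
$y$, and let $k$ be an integer with $k_0\le k\le k_0^2$. Then there is a tuple
$s'\in B_{kN}^{m+1}$ which is $\Lambda$-adapted at $y$, and whose quotient map $w'$
is an affine function of $w$.
\end{lem}

\begin{proof}
Let $z$ be the coordinate of level $N$ at $y$. The coordinate of level $kN$ is
$\zeta=\sqrt k\,z$. We write $O_\Lambda$ when the constant may depend on $\Lambda$.

Choose entire functions $F_j$ for the $s_j$ as in \eqref{nearhol}. For small $\ep$ we
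have $|F_0|\ge1/(2\Lambda)$ on the unit ball. There the holomorphic map
$G=(F_1,\dots,F_m)/F_0$ satisfies $w=G+O_\Lambda(\ep)$, and hence
$|G-z|\le\frac15$. By the Cauchy inequality, $D=dG(0)$ satisfies
$\|D-I\|\le\frac15$. By the Schwarz lemma, on $\{|z|\le1\}$,
\begin{equation}\label{taylor}
\begin{split}
D^{-1}\big(w-G(0)\big)&=z+O(|z|^2)+O_\Lambda(\ep),\\
s_0^y(z)/s_0^y(0)&=1+O_\Lambda(|z|+\ep).
\end{split}
\end{equation}

Let $t\in B_{(k-1)N}$ be the section $T\sigma_0$ at $y$. By \eqref{peaks},
\begin{equation}\label{tpeak}
|t|=e^{-(k-1)Nd(y,\cdot)^2/2}+O(\ep)\qquad\mbox{on all of }M .
\end{equation}
Define
$$s_0'=\frac{t\,s_0}{s_0^y(0)},\qquad
(s_1',\dots,s_m')=\frac{\sqrt k\;t}{s_0^y(0)}\;
D^{-1}\big((s_1,\dots,s_m)-G(0)s_0\big).$$
These sections lie in $B_{kN}$, because the $B_N$ form a ring. Their quotient map is
$w'=\sqrt k\,D^{-1}(w-G(0))$.

On $\{|\zeta|\le1\}$, equations \eqref{taylor} and \eqref{tpeak} give
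$$w'=\zeta+O(k^{-1/2})+O_\Lambda(\ep\sqrt k),\qquad
|s_0'|\ge e^{-1/2}-O_\Lambda(k^{-1/2}+\ep).$$
On the larger ball $\{|z|\le1\}$, they give
$|w'|\le C|\zeta|+O_\Lambda(\ep\sqrt k)$ and
$$|s_0'|\le\big(e^{-|\zeta|^2/4}+O(\ep)\big)
\big(1+O_\Lambda(|\zeta|k^{-1/2}+\ep)\big).$$
So on this ball $|s_j'|\le C+O_\Lambda(k^{-1/2}+\ep\sqrt k)$ for all $j$. On the rest
of $M$, \eqref{tpeak} gives $|s_j'|=O_\Lambda\big(\sqrt k\,(e^{-k/4}+\ep)\big)$.

The constant $C$ does not depend on $\Lambda$. Take $\Lambda\ge C+2$, then $k_0$
large, and then $\ep_0$ small. The estimates above show that $s'$ is
$\Lambda$-adapted.
\end{proof}

\begin{prop}\label{injective}
The map $w_x:U_x\to\C^m$ is a homeomorphism onto an open set which contains
$\{|w|\le2R-1\}$.
\end{prop}

\begin{proof}
Suppose that $y\ne y'$ lie in $U_x$ and $w_x(y)=w_x(y')$. By \eqref{wz}, the number
$r=\sqrt N\,d(y,y')$ is $O(\ep)$.

By \eqref{transition}, the coordinate of level $N$ at $y$ is a unitary affine
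function of the coordinate at $x$, up to $O(\ep)$. Apply the same affine map to
$w_x$, by taking linear combinations of the sections $T\sigma_j$. By \eqref{wz}, the
resulting tuple is $\Lambda$-adapted at $y$, for a constant $\Lambda$ depending only
on $m$. Enlarge $\Lambda$ so that Lemma \ref{descent} applies. We may assume that
$r\le1/k_0$.

Choose $n\ge1$ with $k_0^n\le r^{-2}<k_0^{n+1}$. Apply the lemma $n-1$ times with
$k=k_0$, and once more with $k=\lfloor r^{-2}k_0^{1-n}\rfloor$. At each of these
levels, $y'$ lies in the unit ball about $y$. At the last one, its coordinate has
length between $\frac12$ and $1$. The last tuple is adapted, so its quotient map
takes different values at $y$ and $y'$. But this map is an affine function of $w_x$,
which is a contradiction.

Hence $w_x$ is injective. It is open by invariance of domain. The statement about its
image follows from \eqref{wz} and Brouwer's fixed point theorem.
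\end{proof}

\subsection{Holomorphic charts}

To compare the charts we use Siegel's counting argument \cite{Si}.

\begin{lem}\label{algebraic}
Let $g,g'\in B_{N'}$, and let $U\subset U_x$ be a nonempty open set on which $g'$
does not vanish. Then $g/g'$ is a holomorphic function of $w_x$ on $U$.
\end{lem}

\begin{proof}
Write $s_j=T\sigma_j\in B_N$. Consider the sections
$$s_0^{\,n-|\alpha|}s_1^{\alpha_1}\cdots s_m^{\alpha_m}\,g^j(g')^{n-j}\in B_{n(N+N')},
\qquad|\alpha|\le n,\quad0\le j\le n .$$
There are at least $n^{m+1}/m!$ of them, so by \eqref{dim} they are linearly
dependent for large $n$. Hence the continuous function $v=(g/g')\circ w_x^{-1}$
satisfies $P(w,v(w))=0$ on the open set $w_x(U)$, for some nonzero polynomial $P$.

We may take $P$ square-free. It involves the last variable, since $w_x(U)$ is open.
Away from the zeros of its leading coefficient and of its discriminant in that
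variable, a continuous root is holomorphic. By the Riemann extension theorem, $v$ is
holomorphic throughout $w_x(U)$.
\end{proof}

By Proposition \ref{injective} and Lemma \ref{algebraic}, the charts $w_x$ of all
levels $N\in\ell\N$ form a holomorphic atlas on the topological space $M$. We denote
this complex manifold by $V$. The frames $e_x$ of level $\ell$ have holomorphic
transition functions. They make $L^\ell$ a holomorphic line bundle on $V$, and
$B_N\subset H^0(V,L^N)$ by Lemma \ref{algebraic}. We do not yet know how the smooth
structures of $V$ and $M$ are related.

\begin{prop}\label{complete}
$B_N=H^0(V,L^N)$ for all $N\in\ell\N$.
\end{prop}

\begin{proof}
Let $g\in H^0(V,L^N)$ with $\|g\|=1$. On $U_x$ we have $g=(F\circ w_x)\,e_x$, where
$F$ is holomorphic and bounded by $C$ on $\{|w|\le2R-1\}$. By \eqref{wz} and the
Cauchy inequality, $g^x=F(z)e^{-|z|^2/2}+O(\ep)$ for $|z|\le R$. Lemma \ref{basic}(c)
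gives $\|\Pi_Ng-g\|\le\frac15+O(\ep)$, and so $\|T\Pi_Ng-g\|\le\frac12$. Iterating,
we see that $g$ lies in the closed subspace $B_N$.
\end{proof}

\section{Comparison of symplectic structures}\label{s-compare}

We now complete the proof of Theorem \ref{main}. We work at the level $N=\ell$, and
measure distances and tensors on $M$ in the metric $N\gamma$. In this section,
$O(\ep)$ denotes a bound in $C^k$ in the chart concerned, for each $k\le10$, unless
we say otherwise.

\subsection{The two atlases}

Let $\{x_a\}$ be a maximal $1$-separated subset of $M$. Every ball of radius $10$
contains at most $C$ of its points. At $x_a$ we have the smooth chart and frame
$(z_a,\Omega_a)$ of $(M,L^N)$ from \S\ref{s-charts}, and the holomorphic chart and
frame $(w_a,e_a)$ of $(V,L^N)$.

Suppose that $x_a$ and $x_b$ are at distance at most $6$. By \eqref{transition} and
\eqref{wz},
\begin{equation}\label{holtransition}
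w_a=A_{ab}(w_b)+O(\ep),\qquad e_a/e_b=e^{\lambda_{ab}(w_b)}\,(1+O(\ep))
\end{equation}
in the sup norm on $\{|w_b|\le8\}$. All the terms are holomorphic in $w_b$, so
\eqref{holtransition} holds with derivatives on $\{|w_b|\le7\}$. Thus the transition
functions of the two atlases agree up to $O(\ep)$, with derivatives.

Let $\{\rho_a\}$ be a smooth partition of unity on $M$, with $\rho_a$ supported in
$\{|z_a|<2\}$ and with derivatives bounded by $C$. Let $\{\rho_a'\}$ be a similar
partition of unity on $V$, constructed from the charts $w_a$.

Define local hermitian metrics $h_a$ on $L^N\to V$ by
$h_a(e_a,e_a)=e^{-|w_a|^2}$. By \eqref{holtransition} and the formula for
$\operatorname{Re}\lambda_{ab}$, we have $\log(h_a/h_b)=O(\ep)$. So the smooth metric
$h=\prod h_a^{\rho_a'}$ satisfies
\begin{equation}\label{metric}
h(e_b,e_b)=e^{-|w_b|^2+O(\ep)},\qquad
\om_V:=\tfrac i2\Theta_h=\om_0+O(\ep)\qquad\mbox{on }\{|w_b|\le3\}.
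\end{equation}
Hence $\om_V$ is a K\"ahler form. By Kodaira's theorem, $L^N$ is ample on $V$.

\subsection{A diffeomorphism}

The maps $\Phi_a=w_a^{-1}\circ z_a$ are local diffeomorphisms from $M$ to $V$. By
\eqref{transition} and \eqref{holtransition},
$w_b\circ\Phi_a\circ z_b^{-1}=\id+O(\ep)$ on the overlaps. We glue them by the center
of mass \cite{Ka} for the metric $\om_V$. That is, $\Phi(y)$ is the point $v$ near
the $\Phi_a(y)$ at which
$$\sum_a\rho_a(y)\,\exp_v^{-1}\Phi_a(y)=0 .$$
By \eqref{metric}, in the chart $w_b$ we have $\exp_v^{-1}(v')=v'-v+O(\ep)$ for
$|v-v'|\le\frac12$. The implicit function theorem shows that $\Phi:M\to V$ is well
defined and smooth, and that
\begin{equation}\label{Phi}
w_b\circ\Phi\circ z_b^{-1}=\id+O(\ep)\qquad\mbox{on }\{|z_b|\le2\}.
\end{equation}
So $\Phi$ is a local diffeomorphism. As a map of the underlying topological space, it
moves points a distance at most $C\ep$. Two points with the same image therefore lie
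in one of the balls in \eqref{Phi}, where $\Phi$ is injective. The image of $\Phi$ is
open and closed, so $\Phi$ is a diffeomorphism. By \eqref{Phi},
$|\Phi^*J_V-J|\le C\ep$, where $J_V$ is the complex structure of $V$.

\subsection{Correction of the symplectic form}

Let $\Psi_a$ be the local isomorphism from $L^N\to M$ to $\Phi^*(L^N\to V)$ which
sends $\Omega_a$ to $\Phi^*e_a$. By \eqref{transition}, \eqref{holtransition} and
\eqref{Phi}, we have $\Psi_a=(1+O(\ep))\Psi_b$ on the overlaps. Hence
$\sum\rho_a\Psi_a$ is a smooth bundle isomorphism. By \eqref{metric}, it becomes
unitary after multiplication by a positive function of the form $1+O(\ep)$.

Use it to pull back the Chern connection of $h$ to a unitary connection on
$L^N\to M$. In the frame $\Omega_b$, both this connection and the original one have
connection form $-\partial|z_b|^2+O(\ep)$. Their difference is a global form, and
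comparing curvatures gives
$$\Phi^*\om_V=N\om+d\beta,\qquad\beta=O(\ep),$$
for a real $1$-form $\beta$ on $M$.

We finish with Moser's argument \cite{Mo}. The forms $\om_t=N\om+t\,d\beta$,
$0\le t\le1$, are symplectic. The vector fields $Y_t$ defined by
$\iota_{Y_t}\om_t=-\beta$ are $O(\ep)$ in $C^1$. Their flow at time one is therefore
a diffeomorphism $\psi$ which is within $C\ep$ of the identity in $C^1$, and
$\psi^*\Phi^*\om_V=N\om$. The complex structure $J'=(\Phi\circ\psi)^*J_V$ is
integrable and compatible with $\om$, and $|J'-J|\le C\ep$. The norm of an
endomorphism does not change when the metric is rescaled, so this proves (b). Part
(c) follows from Propositions \ref{realize} and \ref{complete}, with
$\mathcal L=(\Phi\circ\psi)^*L^N$. \qed

\section{The least deviation}\label{s-defect}

\subsection{Proof of Theorem \ref{twosided}}

If $\delta(H)<\ep_m$, then Theorem \ref{main}(b) gives
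$\kappa(J)\le C_m\delta(H)$. This proves the lower bound and the last assertion.

Since $\delta(H)\le1$, it suffices to prove the upper bound when $\kappa(J)$ is
smaller than a constant depending on $m$. Let $J'$ be integrable and compatible with
$\om$, and suppose that $\eta=\sup|J'-J|$ is small. The curvature of $L$ has type
$(1,1)$ for $J'$, so $L$ is holomorphic for $J'$. The spaces $H'_N$ of holomorphic
sections form a quantization of $(M,\om,J',L)$, with projections $\Pi_N'$. Let
$\gamma'=\om(\cdot,J'\cdot)$. The two metrics have the same volume form.

If $d(x,y)=O(N^{-1/2})$, the geodesics of $\gamma$ and $\gamma'$ from $x$ to $y$
bound a disc of area at most a constant times $N^{-3/2}$. So the two radial frames of
$L^N$ agree up to a factor $1+o(1)$. By \eqref{Q1} and \eqref{Q2},
$$\int_M|\Pi_N(x,y)-\Pi_N'(x,y)|\,dy
=\frac1{\pi^m}\int_{T_xM}\big|e^{-\gamma(v,v)/2}-e^{-\gamma'(v,v)/2}\big|\,dv+o(1),$$
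and the right side is at most $\eta_N=C\eta+o(1)$. Thus $\Pi_N-\Pi_N'$ has norm at
most $\eta_N$ on bounded sections.

For large $N$, it follows that $\Pi_N':H_N\to H_N'$ and $\Pi_N:H_N'\to H_N$ are both
injective. So $T'=\Pi_N'|_{H_N}$ is an isomorphism onto $H_N'$, and
$\|T'f-f\|\le\eta_N\|f\|$. The product
$$f\times g=(T')^{-1}(T'f\cdot T'g)$$
on $H^{(\ell)}$ is associative. Its deviation is at most $C\eta+o(1)$ as
$\ell\to\infty$. Hence $\delta(H)\le C\eta$. \qed

\subsection{Proof of Theorem \ref{iff}}

By Theorem \ref{twosided}, $\delta(H)=0$ if and only if $\kappa(J)=0$. It remains to
prove the following lemma. It needs an argument, because the Nijenhuis tensor is not
continuous under $C^0$ convergence.

\begin{lem}
Suppose that $J$ is a uniform limit of integrable complex structures $J_k$ which are
compatible with $\om$. Then $J$ is integrable.
\end{lem}

\begin{proof}
All the $J_k$ have the same Chern classes. By the Kodaira vanishing theorem and the
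Riemann--Roch theorem, there is an $N$, independent of $k$, for which each $(M,J_k)$
carries a nonzero holomorphic $m$-form $s_k$ with values in $L^N$. For reasons of
bidegree, $d^\nabla s_k=0$. Normalize by
$$i^{m^2}\int_Ms_k\wedge\bar s_k=1,$$
where the coefficients are paired by the hermitian metric. The integral is a fixed
multiple of the squared $L^2$ norm for the metric $\om(\cdot,J_k\cdot)$, and these
metrics converge uniformly. So a subsequence converges weakly in $L^2$ to a form $s$.
This form has type $(m,0)$ for $J$, and $d^\nabla s=0$.

In a local unitary frame of $L^N$, the forms $s_k$ and $ds_k$ are bounded in $L^2$.
For such sequences the wedge product is weakly continuous, by the div--curl lemma
\cite{RRT}. Hence $s_k\wedge\bar s_k\to s\wedge\bar s$ as distributions. Integrating
over $M$ shows that $s\ne0$.

The $(m,1)$ component of the equation $d^\nabla s=0$ is $\dbar s=0$. So $s$ is
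annihilated by the Laplace-type operator $\dbar^*\dbar$. It is therefore smooth, and
by Aronszajn's unique continuation theorem \cite{Ar} it is nonzero on a dense open
set.

Locally write $s=\theta_1\wedge\dots\wedge\theta_m\otimes f$, where the $\theta_j$
form a frame of $(1,0)$-forms. The $(m-1,2)$ component of $d^\nabla s=0$ is
$$\sum_j\pm(d\theta_j)^{0,2}\wedge\bigwedge_{i\ne j}\theta_i\otimes f=0 .$$
Hence $(d\theta_j)^{0,2}=0$ for every $j$ wherever $f\ne0$, and by continuity
everywhere. So the Nijenhuis tensor of $J$ vanishes.
\end{proof}

\begin{rem}
Our results concern products which are close to pointwise multiplication and
associative in all degrees. They do not address noncommutative rings whose product is
far from the pointwise one. If $\om$ is not a K\"ahler form, then for each $\ell$ a
product of deviation at most $\ep_m$ on $H^{(\ell)}$ must fail to be associative in
some degree at most $n\ell$, with $n$ independent of the product. This follows from
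Theorem \ref{main} by compactness, since each $H_N$ is finite-dimensional. We do not
know whether $n$ can be chosen independently of $\ell$.
\end{rem}

\end{document}
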